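\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LF}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
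\DeclareMathOperator{\D}{D}

\newtheorem*{theorem-1}{Theorem~1}
\newtheorem*{theorem-2}{Theorem~2}
\newtheorem*{theorem-3}{Theorem~3}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large tilting sheaves up to isomorphism]{Isomorphism classes of large tilting sheaves\\ over weighted noncommutative\\ regular projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tilting sheaf, Lukas sheaf, tubular curve, elliptic curve, irrational slope, real rank}

\begin{abstract}
Angeleri H\"ugel and Kussin classified the large tilting sheaves over a tubular curve up to equivalence. We refine this to a classification up to isomorphism. Over an infinite field, the tilting sheaves of a given irrational slope are classified by one additive invariant, whose values are all positive real numbers and all infinite cardinals. The same holds for tilting sheaves of finite type over elliptic curves. For curves of arbitrary Euler characteristic over arbitrary fields, we also classify the sheaves in the additive closure of the Lukas tilting sheaf.
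\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\XX$ be a weighted noncommutative regular projective curve over a field $k$. A sheaf $T\in\Qcoh\XX$ is \emph{tilting} if the class $\Gen(T)$ of sheaves generated by $T$ equals $T^{\perp_1}=\Ker\Ext^1(T,-)$. Tilting sheaves $T$ and $T'$ are \emph{equivalent} if $\Add(T)=\Add(T')$, and $T$ is \emph{large} if its equivalence class contains no coherent sheaf.

For a coherent tilting sheaf, the passage to its equivalence class forgets only the multiplicities of finitely many indecomposable summands. A large tilting sheaf need not have any indecomposable summand, and then it is not clear what is forgotten. The classifications of large tilting objects over tame hereditary algebras \cite{AS}, over concealed canonical algebras \cite{AK2} and over curves \cite{AK}, as well as that of cotilting sheaves \cite{KL}, are all classifications up to equivalence.

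The main theorem of Angeleri H\"ugel and Kussin \cite{AK} concerns tubular curves. It says that each large tilting sheaf has a slope $w\in\mathbb{R}\cup\{\infty\}$ in the sense of Reiten and Ringel \cite{RR}. For irrational $w$ there is a single equivalence class, represented by a sheaf $\bL_w$. The other slopes are reduced to $w=\infty$ by a derived equivalence. There the classes are built from torsion sheaves, projective modules over hereditary rings, and the \emph{Lukas tilting sheaf} $\bL$, whose tilting class is $(\vect\XX)^{\perp_1}$.

In this paper we determine the isomorphism classes inside these equivalence classes. The task is to understand $\Add(\bL)$ and $\Add(\bL_w)$. For a simple sheaf $S$ and a torsionfree sheaf $M$, let $m_S(M)$ be the dimension of $\Ext^1(S,M)$ over the skew field $\End(S)$. Our first result holds over every field and includes the wild curves.

\begin{theorem-1}{\rm [Theorem~\ref{thm:infinite}]}
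A sheaf $M\in\Add(\bL)$ is determined up to isomorphism by the cardinals $m_S(M)$, and it is tilting if and only if none of them is zero. A family $(m_S)$ belongs to a non-zero $M$ if and only if its sum over each tube is one and the same infinite cardinal.
\end{theorem-1}

So over a non-weighted curve, $\Add(\bL)$ contains exactly one sheaf of each infinite rank. This resembles the behaviour of big projective modules \cite{Bass,LR}.

At an irrational slope $w$ a continuous invariant appears. For a coherent sheaf $E$ put $\theta(E)=w\rk(E)-\deg(E)$. A sheaf $M\in\Add(\bL_w)$ of countable rank turns out to be the union of a chain of vector bundles $E_n$ whose successive factors have only summands of slope less than $w$. Its \emph{real rank} is $\theta(M)=\lim\theta(E_n)$. This limit can be finite, although $\rk(E_n)$ tends to infinity. In all other cases we let $\theta(M)$ be the ordinary rank of $M$, an infinite cardinal. The following theorem is the main result of the paper.

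\begin{theorem-2}{\rm [Theorem~\ref{thm:irrational}]}
Let $\XX$ be tubular or elliptic, let $k$ be infinite, and let $w$ be irrational. The real rank is an additive bijection from the isomorphism classes in $\Add(\bL_w)$ onto
$$[0,\infty)\cup\{\text{infinite cardinals}\}.$$
Every non-zero sheaf in $\Add(\bL_w)$ is tilting.
\end{theorem-2}

Thus the single equivalence class of slope $w$ contains a continuum of countably generated sheaves $\bL_w(r)$, with $\bL_w(r)\oplus\bL_w(s)\simeq\bL_w(r+s)$. Combining the two theorems with \cite{AK} gives the classification.

\begin{theorem-3}{\rm [Theorem~\ref{thm:all}]}
Let $\XX$ be a tubular curve over an infinite field. A large tilting sheaf of irrational slope is determined up to isomorphism by its slope and its real rank. Within its equivalence class, a large tilting sheaf of any other slope is determined by the multiplicities of its indecomposable torsion summands, together with either a family $(m_S)$ as in Theorem~1 or a projective generator over a hereditary noetherian ring.
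\end{theorem-3}

Theorem~\ref{thm:all} also covers domestic curves and, as in \cite{AK}, the tilting sheaves of finite type over elliptic curves. The assumption on $k$ is needed only at irrational slopes. We do not know whether Theorem~2 holds over finite fields; see Remark~\ref{rem:finite}.

The closest earlier result is due to Polishchuk \cite{P}. For complex elliptic curves, $\theta$ is, up to normalization, the rank on a noncommutative two-torus. Polishchuk extended it to ind-objects and showed that it takes all nonnegative real values. He also proved that it classifies the projective objects of finite rank in the \emph{quotient} category by the objects of rank zero. Theorem~2 gives isomorphisms in $\Qcoh\XX$ itself. For this we have to construct morphisms whose kernel, in a suitable heart, is zero and not merely of small real rank. Other direct limits of bundles of slopes tending to $w$ have infinite-dimensional moduli \cite{DJL}, and the complexity of irrational slopes is also the subject of \cite{HP}. Over tame hereditary algebras, unions of the kind we consider were introduced and studied by Lukas \cite{Lu}; see also \cite{KT}.

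Theorems~1 and~2 are proved by the back-and-forth method of Cantor and Fra\"iss\'e, which Section~\ref{sec:lukas} reduces to an extension property for embeddings. For $\bL$ this property comes from quotient line bundles of minimal degree (Section~\ref{sec:infinite}). For $\bL_w$ it comes from general morphisms into a subsheaf with as few endomorphisms as possible (Section~\ref{sec:irrational}). That step adapts ideas from the theory of general representations of quivers \cite{Sch,CB}; compare also \cite[Sec.~1.4]{P}.

\section{Curves, slopes, and tilting sheaves}

We use the setting of \cite[Sec.~2]{AK}, where the following facts are collected; see also \cite{K1,K2}.

\subsection*{Coherent and quasicoherent sheaves}
The category $\Qcoh\XX$ is a hereditary, locally noetherian Grothendieck category. Its subcategory $\Hh=\coh\XX$ has finite-dimensional Hom- and Ext-spaces. For $E\in\Hh$ the functor $\Ext^1(E,-)$ commutes with direct limits. There is an autoequivalence $\tau$ such that, with $\D=\Hom_k(-,k)$,
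$$\D\Ext^1(E,M)=\Hom(M,\tau E),\qquad \Ext^1(M,\tau E)=\D\Hom(E,M)$$
for $E\in\Hh$ and $M\in\Qcoh\XX$.

The sheaves of finite length form uniserial categories $\Uu_x$, the \emph{tubes}, indexed by the infinitely many points $x$. The $p(x)$ simple sheaves in $\Uu_x$ form a $\tau$-orbit. An indecomposable object of $\Uu_x$ has self-extensions exactly when its length is at least $p(x)$. Almost all points are \emph{homogeneous}, that is, $p(x)=1$. The others, and their simple sheaves, are \emph{exceptional}.

Factoring out the torsion sheaves gives an exact functor $\pi$ to vector spaces over the function field, a skew field of finite dimension over its centre. One puts $\rk M=\dim\pi M$. The functor $\pi$ is faithful on the category $\vect\XX$ of vector bundles. Every bundle is filtered by line bundles.

\subsection*{Riemann--Roch}
The degree is a linear form on $K_0(\Hh)$ with integer values, positive and $\tau$-invariant on non-zero sheaves of finite length. The slope is $\mu=\deg/\rk$. Let $\LF{-}{-}$ be the Euler form and $p$ the least common multiple of the $p(x)$. There are constants $a$ and $c>0$ with
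\begin{equation}\label{eq:RR}
\frac1p\sum_{j=0}^{p-1}\LF{\tau^jE}{F}=a\rk E\rk F+c\,(\rk E\deg F-\deg E\rk F).
\end{equation}
The constant $a$ has the sign of the orbifold Euler characteristic. If the class of $E$ or of $F$ is $\tau$-invariant, the left hand side is $\LF{E}{F}$.

\subsection*{Tubular shifts}
Each point $x$ defines an autoequivalence $E\mapsto E(x)$, and these commute. For a finite set $P$ of points and a bundle $E$, their composition gives the universal extension
\begin{equation}\label{eq:shift}
0\to E\to E(P)\to\bigoplus_S\Ext^1(S,E)\otimes_{\End(S)}S\to0 .
\end{equation}
Here $S$ runs through the simple sheaves supported in $P$, and $E(P)$ is a bundle. For these $S$ the map $\Ext^1(S,E)\to\Ext^1(S,E(P))$ is zero. For the other simple sheaves it is bijective.

\subsection*{Euler characteristic zero}
Let $a=0$, so that $\XX$ is tubular or elliptic. Then $\tau$ preserves rank and degree, and indecomposable coherent sheaves are semistable. Those of slope $\alpha\in\mathbb{Q}\cup\{\infty\}$ form a family $\bt_\alpha$. The subcategory
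$$\Hh\langle\alpha\rangle=\add\Bigl(\bigcup_{\beta>\alpha}\bt_\beta[-1]\cup\bigcup_{\beta\le\alpha}\bt_\beta\Bigr)$$
of $\mathcal{D}^b(\Hh)$ is a heart. It is equivalent to $\coh\XX_\alpha$ for a curve $\XX_\alpha$ of Euler characteristic zero, and $\add\bt_\alpha$ is its category of sheaves of finite length. In particular $\bt_\alpha$ is a family of tubes, whose simple objects are the stable sheaves of slope $\alpha$.

Put $\bp_w=\bigcup_{\alpha<w}\bt_\alpha$ and $\bq_w=\bigcup_{\alpha>w}\bt_\alpha$. A quasicoherent sheaf $M$ \emph{has slope} $w$ if $\Hom(\bq_w,M)=0=\Hom(M,\bp_w)$. Over an arbitrary curve, slope $\infty$ means $\Hom(M,\vect\XX)=0$, and $\XX_\infty=\XX$.

\subsection*{The classification up to equivalence}
Over every curve there is a tilting sheaf $\bL$ with $\bL^{\perp_1}=(\vect\XX)^{\perp_1}$. If $a=0$ and $w$ is irrational, there is a tilting sheaf $\bL_w$ of slope $w$ with $\bL_w^{\perp_1}=\bp_w^{\perp_1}$. See \cite[Props.~4.5, 7.7, Thm.~8.2]{AK}. A tilting sheaf is \emph{of finite type} if its tilting class is $\Ss^{\perp_1}$ for some $\Ss\subseteq\Hh$. The next result is used only in Section~\ref{sec:all}.

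\begin{theorem}[{\cite[3.8, 5.5, 5.7, 6.4, 7.14, 7.15, 8.2]{AK}}]\label{thm:AK}
Let $\XX$ be domestic, tubular or elliptic. Let $T$ be a large tilting sheaf, of finite type if $\XX$ is elliptic. Then $T$ has a slope $w$, which is $\infty$ in the domestic case. If $w$ is irrational, then $T$ is equivalent to $\bL_w$.

Otherwise $T$ is a tilting sheaf over $\XX_w$, where it splits as $T_0\oplus T_+$ into a torsion and a torsionfree part. The equivalence classes of slope $w$ correspond to the pairs $(B,V)$ of a branch sheaf $B$ and a subset $V\subseteq\XX_w$. The sheaf $T_0$ is a direct sum of indecomposable summands of $B$ and of Pr\"ufer sheaves supported in $V$. Moreover:
\begin{enumerate}
\item If $V=\emptyset$, then $\Add(T_+)=\Add(\bL')$, where $\bL'$ is the Lukas tilting sheaf of the curve $\XX'$ with $\Qcoh\XX'=B^\perp$.
\item If $V\ne\emptyset$, then $T_+$ is a projective generator of a full subcategory which is closed under direct sums and summands and is equivalent to $\Mod R_{B,V}$, for a hereditary noetherian ring $R_{B,V}$.
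\end{enumerate}
\end{theorem}

\section{Lukas sheaves and admissible embeddings}\label{sec:lukas}

\emph{In this section either $\XX$ is arbitrary and $\Ss=\vect\XX$, or $\XX$ is tubular or elliptic and $\Ss=\add\bp_w$ with $w$ irrational.} We write $\bL_\Ss$ for $\bL$ or $\bL_w$, respectively. The class $\Ss$ consists of bundles, generates $\Qcoh\XX$, and is closed under subsheaves, extensions and $\tau^{\pm1}$.

\begin{definition}
A sheaf $M$ is a \emph{Lukas sheaf} if $\Ext^1(\Ss,M)=0$ and $M$ is the union of a chain $0=E_0\subseteq E_1\subseteq\cdots$ with all $E_{n+1}/E_n\in\Ss$. The class of Lukas sheaves is denoted by $\Ll$.

A coherent subsheaf $E\subseteq M$ is \emph{admissible} if all coherent subsheaves of $M/E$ lie in $\Ss$. An \emph{admissible embedding} is an isomorphism onto an admissible subsheaf.
\end{definition}

The following observations will be used without comment. The $E_n$ are admissible. A subsheaf $E$ of an admissible $G$ is admissible if and only if $G/E\in\Ss$. If $E$ is admissible, then $M/E\in\Ll$, and admissible subsheaves of $M/E$ have admissible preimages. The class $\Ll$ is closed under countable direct sums. It is closed under direct summands, since one can intersect a summand with the $E_n$. A non-zero $E\in\Ss$ has $\Ext^1(\tau^{-1}E,E)\ne0$. Hence a non-zero Lukas sheaf is not coherent, and it has rank $\aleph_0$.

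\begin{lemma}\label{lem:tilting}
We have $\Ll\subseteq\Add(\bL_\Ss)$. Suppose that $M\in\Ll$ and that each $E\in\Ss$ has an admissible embedding into some $M^n$. Then $M$ is a tilting sheaf equivalent to $\bL_\Ss$, and every sheaf in $\Add(\bL_\Ss)$ is a direct sum of Lukas sheaves.
\end{lemma}
\begin{proof}
Eklof's lemma \cite[Prop.~2.12]{SS} says that $\Ker\Ext^1(-,N)$ is closed under filtrations. So $\Ext^1(\Ll,\Ss^{\perp_1})=0$. A tilting sheaf $T$ satisfies $\Add(T)=T^{\perp_1}\cap{}^{\perp_1}(T^{\perp_1})$ by \cite[Lem.~2.5]{AK}, and the first claim follows.

We also get $\Gen(M)\subseteq\Ss^{\perp_1}\subseteq M^{\perp_1}$. Let $N\in M^{\perp_1}$. By heredity and the assumption, $N\in\Ss^{\perp_1}$. If $E\subseteq M^n$ is admissible, then $\Ext^1(M^n/E,N)=0$, so each morphism $E\to N$ extends to $M^n$. As $\Ss$ generates, $N\in\Gen(M)$. Thus $M$ is tilting with tilting class $\Ss^{\perp_1}$.

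For the last claim we follow Kaplansky \cite{Kap}. Let $e$ be an idempotent endomorphism of $M^{(I)}$. Since $M$ is countably generated, $I$ is the union of a continuous chain $(I_\xi)$, starting with $\emptyset$ and with countable differences, such that each $M^{(I_\xi)}$ is $e$-invariant. Then $eM^{(I_\xi)}$ is a direct summand of $eM^{(I_{\xi+1})}$. A complement is isomorphic to a summand of $M^{(I_{\xi+1}\setminus I_\xi)}$, so it lies in $\Ll$. The sheaf $eM^{(I)}$ is the direct sum of these complements.
\end{proof}

\begin{lemma}\label{lem:backforth}
Let $M,M'\in\Ll$. Suppose that, whenever $E\subseteq F$ are admissible subsheaves of one of them, each admissible embedding of $E$ into the other extends to an admissible embedding of $F$. Then $M\simeq M'$.
\end{lemma}
\begin{proof}
Let $(E_n)$ and $(E'_n)$ be defining chains, and start with the isomorphism $0\to0$. Given an isomorphism between admissible subsheaves, extend it to some $E_m$ with $m\ge n$. Then extend the inverse of the result to some $E'_{m'}$ with $m'\ge n$. Do this for $n=1,2,\dots$ and take the union.
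\end{proof}

\section{The case of infinite slope}\label{sec:infinite}

\emph{In this section $\XX$ and $k$ are arbitrary, and $\Ss=\vect\XX$.} By Serre duality, $\Ext^1(\Ss,M)=0$ means $\Hom(M,\vect\XX)=0$.

For $S$ simple, $\Ext^1(S,-)$ is exact on short exact sequences of torsionfree sheaves. If $f$ is a monomorphism from a bundle to a Lukas sheaf, then $\Hom(S,\Coker f)=\Ker\Ext^1(S,f)$. So $f$ is admissible if and only if all maps $\Ext^1(S,f)$ are injective.

Let $S$ run through the simple sheaves in $\Uu_x$. The linear form $\sum_S\LF{S}{-}$ vanishes on sheaves of finite length, but not on the structure sheaf. Hence there is a constant $e_x>0$ with
\begin{equation}\label{eq:sum}
\sum_{S\in\Uu_x}m_S(E)=e_x\rk E\qquad\text{for all bundles }E.
\end{equation}

\begin{lemma}\label{lem:positive}
Let $E$ and $W$ be bundles, and let $x\neq y$ be homogeneous points.
\begin{enumerate}
\item $\Hom(E(nx),W)=0$ for $n\gg0$.
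\item For $n\geq0$, the diagonal map $E\to E(nx)\oplus E(ny)$ has torsionfree cokernel.
\item If $E$ is admissible in $M\in\Ll$, then there is an admissible $G\supseteq E$ with $\Ext^1(W,G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spaces $\Hom(E(nx),W)$ form a descending chain in $\Hom(E,W)$. If none is zero, there is a non-zero morphism $\bigcup_nE(nx)\to W$. For the simple sheaf $S\in\Uu_x$, the functor $\Ext^1(S,-)$ vanishes on this union, hence on its image in $W$. This contradicts \eqref{eq:sum}.

(2) For each simple $S$, one of the two components induces a bijection on $\Ext^1(S,-)$.

(3) Choose $n$ such that $F=E(nx)\oplus E(ny)$ satisfies $\Hom(F,\tau W)=0$. By (2) the inclusion $E\to M$ extends to $F$. Let $G$ be the saturation of the image of $F$ in $M$. It is admissible, and $\Hom(G,\tau W)=0$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $P$ be a finite set of points which contains all exceptional points and a homogeneous point $x$. Let $Y$ be a line bundle and $0\ne M\in\Ll$. There is a monomorphism $h\colon Y\to M$ such that $\Ext^1(S,h)$ is injective for all simple sheaves $S$ supported outside $P$.
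\end{lemma}
\begin{proof}
On line bundles $Q$, both $\deg\tau Q-\deg Q$ and $\deg Q(x)-\deg Q$ are constant, and the second constant is positive. Let $F$ be a bundle of rank two. If $\deg Q>\frac12\deg F-a/c$, then \eqref{eq:RR} gives $\Hom(F,\tau^{-j}Q)\ne0$ for some $0\le j<p$. Hence there is a constant $b$ such that every such $F$ has a quotient line bundle of degree at most $\frac12\deg F+b$. Fix $n\geq0$ such that
$$\deg\tau\bigl(Q(-nx)\bigr)<\deg Q-2b\qquad\text{for all line bundles }Q.$$

By Lemma~\ref{lem:positive} there is an admissible $G\subseteq M$ of rank at least two with $\Ext^1(Y((n+1)x),G)=0$. A line bundle filtration of $G$ shows that the degrees of its quotient line bundles are bounded below. Choose an exact sequence
$$0\to G'\to G\to Q\to0$$
with $Q$ a line bundle of minimal degree, and put $Q_1=Q(-nx)$.

If $Q'$ is a quotient line bundle of $G'$, the push-out along $G'\to Q'$ is a quotient of $G$ of rank two. So $\deg Q\le\frac12(\deg Q+\deg Q')+b$, that is, $\deg Q'\ge\deg Q-2b$. It follows that $\Hom(G',\tau Q_1)=0$, and thus $\Ext^1(Q_1,G')=0$. Therefore $G$ contains $G'\oplus Q_1$, with quotient supported in $x$.

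We have $\Ext^1(Y(x),Q_1)=\Ext^1(Y((n+1)x),Q)=0$. Hence $\Hom(Y,Q_1)$ maps onto $\Ext^1(Y(x)/Y,Q_1)\ne0$. This gives an exact sequence
$$\eta\colon\ 0\to Y\xrightarrow{\,g\,}Q_1\to Z\to0$$
with $Z$ of finite length. A simple sheaf $S$ supported outside $P$ is homogeneous, so \eqref{eq:sum} yields
$$\dim_{\End(S)}\Hom(S,Z)\le m_S(Y)\le m_S(G').$$
Thus there is $\xi\in\Ext^1(Z,G')$ whose connecting map $\Hom(S,Z)\to\Ext^1(S,G')$ is injective for all these $S$: choose such a class on the socle of $Z$ and lift it by heredity. The middle term of $\xi$ contains no simple sheaf supported outside $P$.

Since $\Ext^1(Q_1,G')=0$, the class $\xi$ is the push-out of $\eta$ along some $f\colon Y\to G'$. Its middle term is then the cokernel of $(f,-g)\colon Y\to G'\oplus Q_1$. The composition of this map with $G'\oplus Q_1\subseteq G\subseteq M$ is the required $h$.
\end{proof}

\begin{proposition}\label{prop:ext-infinite}
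Let $0\ne M\in\Ll$. Let $E\subseteq F$ be bundles such that $F/E$ is a bundle and $m_S(F)\le m_S(M)$ for all simple $S$. Then every admissible embedding $e\colon E\to M$ extends to an admissible embedding of $F$.
\end{proposition}
\begin{proof}
By induction we may assume that $Y=F/E$ is a line bundle. Extend $e$ to some $f\colon F\to M$, and take $P$ as in Lemma~\ref{lem:line}.

We first correct $f$ at $P$. Apply $\Hom(-,M)$ to the sequence \eqref{eq:shift} for $Y$. As $\Ext^1(Y(P),M)=0$, the natural map
$$\Hom(Y,M)\to\bigoplus_{S\text{ in }P}\Hom_{\End(S)}\bigl(\Ext^1(S,Y),\Ext^1(S,M)\bigr)$$
is surjective. By assumption, $\Ext^1(S,e)$ extends to an injective linear map on $\Ext^1(S,F)$. The difference between this map and $\Ext^1(S,f)$ factors through $\Ext^1(S,Y)$. After adding to $f$ a morphism which factors through $Y$, we may therefore assume that $\Ext^1(S,f)$ is injective for all $S$ supported in $P$.

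Choose an admissible $G\supseteq f(F)$ with $\Ext^1(Y(P),G)=0$. Lemma~\ref{lem:line} gives $\bar h\colon Y(P)\to M/G$, which lifts to $h\colon Y(P)\to M$. Let $f'$ be the sum of $f$ and the composition $F\to Y\to Y(P)\xrightarrow{h}M$. For $S$ supported in $P$ we have $\Ext^1(S,f')=\Ext^1(S,f)$.

The map $f'$ induces $e\colon E\to G$ and $\bar h|_Y\colon Y\to M/G$. Both are monomorphisms, and both induce injections on $\Ext^1(S,-)$ for $S$ supported outside $P$. So the same holds for $f'$, and $f'$ is admissible.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\XX$ be a weighted noncommutative regular projective curve over any field.
\begin{enumerate}
\item Sheaves $M,M'\in\Add(\bL)$ are isomorphic if and only if $m_S(M)=m_S(M')$ for all simple sheaves $S$.
\item A family $(m_S)$ of cardinals belongs to a non-zero $M\in\Add(\bL)$ if and only if there is an infinite cardinal $\kappa$ with $\sum_{S\in\Uu_x}m_S=\kappa$ for all $x\in\XX$. In this case $\kappa=\rk M$.
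\item A sheaf $M\in\Add(\bL)$ is tilting if and only if all $m_S(M)$ are non-zero. It is then equivalent to $\bL$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Lukas sheaves.} For these, (1) follows from Proposition~\ref{prop:ext-infinite} and Lemma~\ref{lem:backforth}. Let $(m_S)$ be as in (2) with $\kappa=\aleph_0$, and put $\Sigma=\{S\mid m_S=\aleph_0\}$. This set meets every tube, so its complement is finite.

Let $S$ be an exceptional simple sheaf. A non-split extension $0\to F\to F'\to S\to0$ with $F$ a bundle has a bundle as middle term. The Euler form shows that the passage from $F$ to $F'$ lowers $m_S$ by one, raises $m_{\tau^{-1}S}$ by one, and leaves the other multiplicities unchanged. Starting with a bundle of large rank, such steps produce a bundle $E'$ with $m_S(E')\ne0$ exactly for $S\in\Sigma$. Further steps produce a bundle $E\supseteq E'$ of the same rank with $m_S(E)=m_S$ for all $S\notin\Sigma$.

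Take homogeneous points $x\ne y$. Put $E'_0=E'$ and $E'_{n+1}=E'_n(x)\oplus E'_n(y)$, and let $M_\Sigma$ be the union along the diagonal maps. The bundle $E'_{2n}$ is a direct sum of bundles each of which contains $E'(nx)$ or $E'(ny)$ with quotient of finite length. So $M_\Sigma\in\Ll$ by Lemma~\ref{lem:positive}. Since $m_S(E'_n)=2^nm_S(E')$, we have $m_S(M_\Sigma)=\aleph_0$ for $S\in\Sigma$, and $m_S(M_\Sigma)=0$ otherwise.

Let $M$ be the push-out of $E\supseteq E'\subseteq M_\Sigma$. Then $M/E\simeq M_\Sigma/E'$, and $M/M_\Sigma$ has finite length. Hence $M$ is a Lukas sheaf with the prescribed multiplicities.

\emph{The tilting property.} A Lukas sheaf with all $m_S\ne0$ satisfies the hypothesis of Lemma~\ref{lem:tilting}, by Proposition~\ref{prop:ext-infinite}. Such sheaves exist. So each $M\in\Add(\bL)$ is a direct sum $\bigoplus_{i\in I}M_i$ of non-zero Lukas sheaves. With \eqref{eq:sum}, this shows that the condition in (2) is necessary.

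If all $m_S(M)$ are non-zero, the same holds for a finite subsum, and thus $\Add(M)=\Add(\bL)$. If $m_S(M)=0$, then $\Hom(M,\tau S)=0=\Ext^1(M,\tau S)$, and $M$ is not tilting. This proves (3).

\emph{Uncountable rank.} Let $\kappa=\rk M=|I|$ be uncountable. Put $\Sigma=\{S\mid m_S(M)=\kappa\}$. Let $\lambda<\kappa$ be the maximum of $\aleph_0$ and the finitely many $m_S(M)$ with $S\notin\Sigma$. Choose $J\subseteq I$ of cardinality $\lambda$ which contains every $i$ having $m_S(M_i)\ne0$ for some $S\notin\Sigma$. Enlarging $J$ without changing its cardinality, we arrange that $N=\bigoplus_{i\in J}M_i$ has $m_S(N)=\lambda$ for all $S\in\Sigma$.

For each of the finitely many exceptional $S\in\Sigma$ there are $\kappa$ indices $i\notin J$ with $m_S(M_i)\ne0$. So $I\setminus J$ can be partitioned into $\kappa$ countably infinite sets, each containing infinitely many such indices for each of these $S$. By the countable case,
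$$M\simeq N\oplus M_\Sigma^{(\kappa)},\qquad\text{where } m_S(N)=\min(m_S(M),\lambda).$$
This formula gives both (1) and the existence in (2), by induction on $\kappa$.
\end{proof}

\section{The case of irrational slope}\label{sec:irrational}

\emph{In this section $\XX$ is tubular or elliptic, $w$ is irrational, and $\Ss=\add\bp_w$.}

\subsection*{The heart at $w$}
The split torsion pair $(\add\bq_w,\Ss)$ in $\Hh$ gives a heart \cite{HRS}
$$\Aa=\add(\bq_w[-1]\cup\bp_w)\subseteq\mathcal{D}^b(\Hh).$$
Since $\Ext^1(\bp_w,\bq_w)=0$, this abelian category is hereditary. It inherits Serre duality and the Euler form. The linear form $\theta=w\rk-\deg$ is positive on non-zero objects of $\Aa$. For these we put
$$\nu(X)=\frac{\rk X}{\theta(X)}.$$
On the shifts of $\bt_\alpha$ lying in $\Aa$ we have $\nu=1/(w-\alpha)$. Let $\nu_-(X)$ and $\nu_+(X)$ be the least and the greatest value of $\nu$ on indecomposable summands of $X$, with $\nu_\pm(0)=\mp\infty$. Semistability and Serre duality give
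\begin{equation}\label{eq:order}
\nu_+(X)<\nu_-(Y)\quad\Longrightarrow\quad\Hom(Y,X)=0=\Ext^1(X,Y).
\end{equation}
So $\nu_+$ does not increase on passing to subobjects, and $\nu_-$ does not decrease on passing to quotients. In particular $\Ss=\{X\mid\nu_-(X)>0\}$ is closed under quotients in $\Aa$. Formula \eqref{eq:RR} becomes
\begin{equation}\label{eq:RR0}
\frac1p\sum_{j=0}^{p-1}\LF{\tau^jX}{Y}=c\,\bigl(\theta(X)\rk Y-\theta(Y)\rk X\bigr).
\end{equation}
For non-zero $X,Y\in\Aa$ this has the sign of $\nu(Y)-\nu(X)$. An object of $\Aa$ is \emph{stable} if it is a shift of a stable sheaf.

\emph{From now on kernels, images, cokernels and subobjects are formed in $\Aa$.} Let $f\colon Y\to G$ be a morphism in $\Ss$. Write its cokernel in $\Hh$ as $C\oplus Z$ with $C\in\Ss$ and $Z\in\add\bq_w$, and let $N$ be its kernel in $\Hh$. The cone of $f$ is $N[1]\oplus Z\oplus C$, whence
\begin{equation}\label{eq:kernel}
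\Ker f=N\oplus Z[-1],\qquad\Coker f=C.
\end{equation}
So if $G$ is admissible in $M\in\Ll$, then $Y\to G\subseteq M$ is an admissible embedding exactly when $f$ is a monomorphism in $\Aa$.

We also use the standard inequality for a non-split extension $0\to X\to F\to Y\to0$:
\begin{equation}\label{eq:End}
\dim\End(F)<\dim\End(X\oplus Y).
\end{equation}
It follows from left exactness of $\Hom$, because $1_X$ does not extend to $F$.

\subsection*{Slope estimates}

\begin{lemma}\label{lem:euler}
Let $x\in K_0(\Hh)$.
\begin{enumerate}
\item $\LF{x}{x}\ge0$.
\item If $Z$ runs through stable bundles with $\mu(Z)\to w$, then
$$\LF{x}{Z}/\rk Z\to c\,\theta(x)\qquad\text{and}\qquad\LF{Z}{x}/\rk Z\to-c\,\theta(x).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q(x)=\LF{x}{x}$ and $(x,y)=\LF{x}{y}+\LF{y}{x}$.

(1) Let $z$ be the class of a stable bundle from a homogeneous tube. Then $(z,-)=0$ by \eqref{eq:RR0}. Replacing $x$ by $\rk(z)x-\rk(x)z$, we may assume $\rk x=0$. Then $x$ is a linear combination of simple sheaves. Different tubes are orthogonal, and within one tube
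$$q\Bigl(\sum_ia_i[\tau^iS]\Bigr)=\tfrac12\dim\End(S)\sum_i(a_i-a_{i+1})^2,$$
with indices taken modulo the $\tau$-period of $S$.

(2) Since $w$ is irrational, $\rk Z\to\infty$. Fix a homogeneous simple sheaf $S$. The space $\Hom(Z,S)$ has dimension $c\deg S\rk Z>0$ and is a vector space over the skew field $\End(Z)$. So $q(Z)\le\dim\End(Z)\le c\deg S\rk Z$. By Serre duality and the Cauchy--Schwarz inequality,
$$|\LF{\tau^{j+1}x}{Z}-\LF{\tau^jx}{Z}|=|(\tau^{j+1}x,Z)|\le2\sqrt{q(x)q(Z)}=O(\sqrt{\rk Z}).$$
Hence $\LF{x}{Z}$ differs from the average in \eqref{eq:RR0} by $o(\rk Z)$. As $\theta(Z)/\rk Z\to0$, the first limit follows. The second follows from $\LF{Z}{x}=-\LF{\tau^{-1}x}{Z}$.
\end{proof}

\begin{lemma}\label{lem:small}
For every $\eps>0$ there is a stable $Z\in\Ss$ with $\theta(Z)<\eps$, and hence with $\nu(Z)>1/\eps$.
\end{lemma}
\begin{proof}
Take sheaves $Z_1\in\bp_w$ and $Z_2\in\bq_w$ from homogeneous tubes. The ratio $\theta(Z_1)/\theta(Z_2)$ is negative and irrational. So some combination $z$ of $[Z_1]$ and $[Z_2]$ with positive integer coefficients has $0<\theta(z)<\eps$. Among the coherent sheaves of class $z$, choose $Z$ with $\dim\End(Z)$ minimal.

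Write $Z=Z'\oplus Z''$, where $Z'$ is the part of maximal slope, and suppose $Z''\ne0$. Since $z$ is $\tau$-invariant, \eqref{eq:RR} gives $\LF{Z'}{z}<0$. Then $\LF{Z'}{Z''}<0$ by Lemma~\ref{lem:euler}(1). Thus $\Ext^1(Z',Z'')\ne0$, and \eqref{eq:End} contradicts minimality. So $Z$ is semistable of slope less than $w$, and any of its stable factors will do.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $E\in\Ss$, $\eps>0$ and $b\in\mathbb{R}$.
\begin{enumerate}
\item $E$ is a subobject of some $F\in\Ss$ with $\nu_-(F)>b$ and $\theta(F)<\theta(E)+\eps$.
\item If $E$ is admissible in $M\in\Ll$, then $F$ can be chosen as an admissible subsheaf of $M$ containing $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a stable $W_0\in\Ss$ with $\nu(W_0)>b$, and put $W=\bigoplus_{j=0}^{p-1}\tau^{-j}W_0$. By \eqref{eq:RR0} it suffices to achieve $\Hom(F,W)=0$. By induction, it is enough to lower $\dim\Hom(E,W)$ at an arbitrarily small cost in $\theta$.

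Let $0\ne\varphi\colon E\to W$ have image $I$. Lemma~\ref{lem:small} gives a stable $Z\in\Ss$, with $\theta(Z)$ as small as we wish, such that $\nu(Z)>\nu_+(W\oplus W/I)$. After replacing $Z$ by a $\tau$-translate, \eqref{eq:RR0} provides a non-zero map $I\to\tau Z$. It extends to $W$ by \eqref{eq:order}. Thus $\Hom(\varphi,\tau Z)\ne0$, and dually $\Ext^1(Z,\varphi)\ne0$.

So there is an extension $0\to E\to E'\to Z\to0$ such that $\varphi$ does not extend to $E'$. Since $\Hom(Z,W)=0$, restriction identifies $\Hom(E',W)$ with a proper subspace of $\Hom(E,W)$.

(2) Take $F$ from (1). As $F/E\in\Ss$, the inclusion of $E$ extends to a morphism from $F$ to some admissible $G\subseteq M$. Replace $F$ by the image of this morphism in $\Aa$.
\end{proof}

\subsection*{The real rank}

\begin{definition}
The \emph{real rank} of $M\in\Ll$ is
$$\theta(M)=\sup\{\theta(E)\mid E\subseteq M\text{ admissible}\}\in[0,\infty].$$
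\end{definition}

It equals $\lim\theta(E_n)$ for every defining chain. Hence it is additive on countable direct sums, and $\theta(M/E)=\theta(M)-\theta(E)$ for admissible $E$. If $M\ne0$, then $M/E\neq0$, so $\theta(E)<\theta(M)$.

\begin{proposition}\label{prop:exist}
Every $r\in(0,\infty]$ is the real rank of a Lukas sheaf.
\end{proposition}
\begin{proof}
Choose real numbers $r_n<r$ tending to $r$, and put $E_0=0$. Suppose $E_{n-1}\in\Ss$ is given with $\theta(E_{n-1})<r$. By Lemma~\ref{lem:small} we can add direct summands until the value of $\theta$ lies in $(r_n,r)$. Lemma~\ref{lem:enlarge}(1) embeds the result into some $E_n\in\Ss$ with $r_n<\theta(E_n)<r$ and $\nu_-(E_n)>n$. For $Y\in\Ss$ we have $\Ext^1(Y,E_n)=0$ when $n\gg0$. So $\bigcup E_n$ is a Lukas sheaf of real rank $r$.
\end{proof}

\subsection*{General morphisms}
\emph{For the rest of this section the field $k$ is infinite.}

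\begin{lemma}\label{lem:general}
Let $F,G\in\Ss$.
\begin{enumerate}
\item Outside any finite union of proper subspaces of $\Hom(F,G)$ there is a morphism $f$ such that, for all $g\colon F\to G$, the composition
$$\Ker f\to F\xrightarrow{\,g\,}G\to\Coker f$$
is zero.
\item Let $0\to E\to F\xrightarrow{u}Y\to0$ be exact with terms in $\Ss$. Let $g\colon F\to G$ and $h\colon Y\to G$ be such that $(g|_E,h)\colon E\oplus Y\to G$ is a monomorphism in $\Aa$. Then $g+thu$ is a monomorphism in $\Aa$ for some $t\in k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a rational $\gamma>w$ such that $(w,\gamma]$ contains no fraction with denominator at most $\rk G$. For any $f\colon F\to G$, the indecomposable summands of the sheaf $Z$ in \eqref{eq:kernel} have rank at most $\rk G$, hence slope greater than $\gamma$. So $\Ker f$, like all objects of $\Ss$, is a vector bundle in $\Hh\langle\gamma\rangle=\coh\XX_\gamma$.

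A short exact sequence in $\Aa$ whose terms are bundles on $\XX_\gamma$ comes from a triangle, so it is exact in $\coh\XX_\gamma$. We apply the functor $\pi$ of $\XX_\gamma$, and regard its values as finite-dimensional vector spaces over the centre of the function field. It preserves the kernel and the cokernel of every $f\colon F\to G$, and it is faithful on the objects involved.

(1) Let $\rho$ be the maximal rank of the maps $\pi f$. Some $\rho\times\rho$ minor of $\pi f$ is a non-zero polynomial in the coordinates of $f$. As $k$ is infinite, the rank $\rho$ is attained by an $f$ outside the given subspaces. For any $g$, all minors of $\pi f+t\,\pi g$ of size $\rho+1$ vanish identically in $t$. Write $\pi f$ in normal form and consider the coefficients of $t$. They show that $\pi g$ maps the kernel of $\pi f$ into its image. The claim follows by faithfulness.

(2) The cokernel of $(g|_E,h)$ lies in $\Ss$, so $\pi(g|_E,h)$ is injective. The map $\pi(g+thu)$ is injective on $\pi E$. It induces a map $\bar g+t\bar h\colon\pi Y\to\pi G/\pi g(\pi E)$ with $\bar h$ injective. This is injective for all but finitely many $t\in k$. For such $t$ the kernel of $g+thu$ is a bundle of rank zero on $\XX_\gamma$, hence zero.
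\end{proof}

\begin{lemma}\label{lem:deform}
Let $M\in\Ll$, and let $0\to E\to F\to Y\to0$ be exact with terms in $\Ss$. If $(e,h)\colon E\oplus Y\to M$ is an admissible embedding, then $e$ extends to an admissible embedding of $F$.
\end{lemma}
\begin{proof}
Extend $e$ to some $g\colon F\to M$. Choose an admissible $G$ through which $g$ and $h$ factor, and apply Lemma~\ref{lem:general}(2).
\end{proof}

\subsection*{The embedding property}

\begin{lemma}\label{lem:numerical}
Let $Y\in\Ss$ be stable, and let $M\in\Ll$ with $\theta(Y)<\theta(M)$. There is a non-zero admissible $G\subseteq M$ such that
\begin{enumerate}
\item[(a)] $\LF{K}{G}>\LF{K}{Y}$ for every non-zero subobject $K$ of $Y$;
\item[(b)] $\nu(G)>\nu(Y)$, and $\Hom(Y,Z)\ne0$ for every stable $Z$ with $\nu(Z)=\nu(G)$;
\item[(c)] $\Ext^1(G_1,G_2)=0$ for every decomposition $G=G_1\oplus G_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
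Let $\mathcal{K}$ be the class of stable $K\in\Aa$ with $\theta(K)\le\theta(Y)$ and $\nu(K)\le\nu(Y)$. Every subobject of $Y$ is filtered by objects of $\mathcal{K}$. So it suffices to obtain the inequality in (a) for $K\in\mathcal{K}$. Fix an admissible $E$ with $\theta(E)>\theta(Y)$.

If $K\in\mathcal{K}$ and $\rk K\to-\infty$, then $K[1]$ is a stable bundle whose slope tends to $w$. Apply Lemma~\ref{lem:euler}(2) to $x=[E]-[Y]$. It gives $n>0$ such that $\LF{K}{E}>\LF{K}{Y}$ for all $K\in\mathcal{K}$ with $\rk K\le-n$. For these $K$ and any admissible $G\supseteq E$ we have $\Ext^1(K,G/E)=0$ by \eqref{eq:order}. Hence $\LF{K}{G}\ge\LF{K}{E}>\LF{K}{Y}$.

The remaining $K\in\mathcal{K}$, which include $Y$, satisfy $-n<\rk K\le\rk Y$ and $0<\theta(K)\le\theta(Y)$. So only finitely many pairs $(\rk K,\deg K)$ occur. For each slope, only finitely many stable objects lie in non-homogeneous tubes. For the others, $\LF{K}{-}$ depends only on rank and degree. Thus only finitely many linear forms $\LF{K}{-}$ occur. By Lemma~\ref{lem:euler}(2), for all large $b>\nu(Y)$ and all remaining $K$,
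$$\LF{K}{Z}\ge\tfrac c2\,\theta(K)\rk Z\qquad\text{for all stable $Z$ with }\nu(Z)>b.$$
By Lemma~\ref{lem:enlarge} there is an admissible $G\supseteq E$ with $\nu_-(G)>b$. It satisfies (b). Summing over its stable factors, we get
$$\LF{K}{G}\ge\tfrac c2\,\theta(K)\rk G\ge\tfrac c2\,\theta(K)\,\theta(E)\,b.$$
For large $b$ this exceeds $\LF{K}{Y}$, and (a) holds.

Conditions (a) and (b) depend only on the class of $G$ in $K_0(\Hh)$. Among the admissible subsheaves of this class, choose one with $\dim\End(G)$ minimal. If $G=G_1\oplus G_2$, then every extension of $G_1$ by $G_2$ has an admissible embedding into $M$, by Lemma~\ref{lem:deform}. So (c) follows from \eqref{eq:End}.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $Y\in\Ss$ be stable, and let $M\in\Ll$ with $\theta(Y)<\theta(M)$. Then $Y$ has an admissible embedding into $M$.
\end{proposition}
\begin{proof}
Take $G$ as in Lemma~\ref{lem:numerical}. Write $G=G'\oplus G''$, where $G'=\bigoplus_iG_i$ is the sum of the indecomposable summands having self-extensions, and $G''$ is the sum of the others. By (c),
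\begin{equation}\label{eq:rigid}
\Ext^1(G,G'')=0.
\end{equation}

\emph{Step 1: if $G'\ne0$, then $G$ is semistable and the $G_i$ lie in distinct tubes.} The length of $G_i$ in its tube is at least the $\tau$-period of the tube. So $G_i$ has a non-zero subobject $N$ and a non-zero quotient $N'$ in that tube whose classes are $\tau$-invariant. Let $X$ be another indecomposable summand of $G$. If $\nu(X)<\nu(G_i)$, then $\LF{N}{X}<0$ by \eqref{eq:RR0}, and $\Ext^1(G_i,X)\ne0$ by heredity. If $\nu(X)>\nu(G_i)$, then $\LF{X}{N'}<0$ and $\Ext^1(X,G_i)\ne0$. Both contradict (c).

Suppose that $G_i$ and $G_j$, with $i\neq j$, lie in the same tube. Then $\tau G_i$ has a subobject of length at most the period which has the same top as $G_j$. This subobject is a quotient of $G_j$. So $\Ext^1(G_i,G_j)=\D\Hom(G_j,\tau G_i)\ne0$, again contradicting (c).

\emph{Step 2: the choice of a morphism.} Let $u_i\colon G\to G_i\to Z_i$ be the projection onto the top of $G_i$ in its tube. By (b), $\Hom(Y,Z_i)\ne0$. By (b), Step~1 and \eqref{eq:order}, all morphisms $Y\to Z_i$ lift to $G$. So the conditions $u_if=0$ define proper subspaces of $\Hom(Y,G)$. Choose $f$ outside them as in Lemma~\ref{lem:general}(1). Let $K$, $I$ and $C$ be its kernel, image and cokernel. We assume $K\ne0$ and derive a contradiction.

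\emph{Step 3: $\Ext^1(I,C)=0$.} Let $C'$ be the cokernel of the component $f'\colon Y\to G'$ of $f$. There is an exact sequence $G''\to C\to C'\to0$. Suppose $\Hom(C',\tau G)\ne0$. Then $G'\ne0$, so $\tau G$ is semistable. Hence $C'$ has a non-zero map to a stable $Z$ with $\nu(Z)=\nu(G)$. This is a non-zero map $h\colon G'\to Z$ with $hf'=0$. The $G_i$ are uniserial and lie in distinct tubes, so $h$ is the projection onto some $Z_i$, up to isomorphism. This contradicts $u_if\ne0$.

Therefore $\Ext^1(G,C')=0$. With \eqref{eq:rigid} we obtain $\Ext^1(G,C)=0$. Since $I$ is a subobject of $G$, also $\Ext^1(I,C)=0$.

\emph{Step 4: conclusion.} We have $\Ext^1(Y,I)=\D\Hom(I,\tau Y)=0$. Indeed, a non-zero composition $Y\to I\to\tau Y$ would be an isomorphism by stability, whereas $K\ne0$. Together with Step~3, this shows that both maps
$$\Hom(Y,G)\to\Hom(Y,C)\to\Hom(K,C)$$
are surjective. Their composition is zero by the choice of $f$. So $\Hom(K,C)=0$ and $\LF{K}{C}\le0$. But (a) and Lemma~\ref{lem:euler}(1) give
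$$\LF{K}{C}=\LF{K}{G}-\LF{K}{Y}+\LF{K}{K}>0.$$
This contradiction shows that $f$ is a monomorphism in $\Aa$.
\end{proof}

\begin{proposition}\label{prop:ext-irrational}
Let $M\in\Ll$, and let $E\subseteq F$ be sheaves in $\Ss$ with $F/E\in\Ss$ and $\theta(F)<\theta(M)$. Then every admissible embedding $E\to M$ extends to an admissible embedding of $F$.
\end{proposition}
\begin{proof}
By induction we may assume that $Y=F/E$ is stable. Regard $E$ as a subsheaf of $M$. By Lemma~\ref{lem:enlarge} there is an admissible $E'\supseteq E$ with $\nu_-(E')>\nu(Y)$ and $\theta(E')+\theta(Y)<\theta(M)$. Proposition~\ref{prop:embed} gives an admissible embedding $Y\to M/E'$. It lifts to $M$ because $\Ext^1(Y,E')=0$. Then $E'\oplus Y\to M$ is an admissible embedding, and so is its restriction to $E\oplus Y$. Now apply Lemma~\ref{lem:deform}.
\end{proof}

We read the value $\infty$ of the real rank as $\aleph_0$. For $M\in\Add(\bL_w)$ of uncountable rank we put $\theta(M)=\rk M$.

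\begin{theorem}\label{thm:irrational}
Let $\XX$ be a tubular or elliptic curve over an infinite field, and let $w$ be irrational.
\begin{enumerate}
\item Every non-zero sheaf in $\Add(\bL_w)$ is a tilting sheaf equivalent to $\bL_w$. The sheaves of countable rank in $\Add(\bL_w)$ are exactly the Lukas sheaves.
\item For every $r$ which is a nonnegative real number or an infinite cardinal, $\Add(\bL_w)$ contains a sheaf $\bL_w(r)$ of real rank $r$, unique up to isomorphism.
\item $\bL_w(r)\oplus\bL_w(s)\simeq\bL_w(r+s)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $0\ne M\in\Ll$ and $E\in\Ss$. For large $n$ we have $\theta(E)<\theta(M^n)$, so $E$ has an admissible embedding into $M^n$ by Proposition~\ref{prop:ext-irrational}. Now (1) follows from Lemma~\ref{lem:tilting} and Proposition~\ref{prop:exist}.

Let $M,M'\in\Ll$ be non-zero and of the same real rank. Every admissible subsheaf $F$ of either has $\theta(F)<\theta(M)=\theta(M')$. So $M\simeq M'$ by Proposition~\ref{prop:ext-irrational} and Lemma~\ref{lem:backforth}. With Proposition~\ref{prop:exist}, this proves (2) for $r\le\aleph_0$.

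Let $M\in\Add(\bL_w)$ have uncountable rank $\kappa$. Then $M=\bigoplus_{i\in I}M_i$ with $0\ne M_i\in\Ll$ and $|I|=\kappa$. Every uncountable subset of $I$ contains a countable subset on which $\sum\theta(M_i)$ is infinite. Take a maximal disjoint family of such countable sets. Its complement is countable, and we add it to one of the members. The family has $\kappa$ members, so $M\simeq\bL_w(\aleph_0)^{(\kappa)}$. This completes (2), and (3) follows by additivity.
\end{proof}

\begin{corollary}
The sheaf $\bL_w(r)$ is a direct summand of $\bL_w(s)$ if and only if $r\le s$. No sheaf in $\Add(\bL_w)$ has an indecomposable direct summand. For a real number $r>0$, the isomorphism classes of finitely generated projective modules over $\End(\bL_w(r))$ form the monoid $[0,\infty)$. In particular $K_0(\End(\bL_w(r)))\simeq\mathbb{R}$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:irrational} and the equivalence between $\add(M)$ and the finitely generated projective $\End(M)$-modules.
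\end{proof}

\section{The domestic, tubular, and elliptic cases}\label{sec:all}

\emph{In this section $\XX$ is domestic, tubular or elliptic. In the elliptic case we consider tilting sheaves of finite type.} We keep the notation of Theorem~\ref{thm:AK}.

\begin{theorem}\label{thm:all}
The isomorphism classes of large tilting sheaves $T$ of slope $w$ are as follows.
\begin{enumerate}
\item Let $w$ be irrational and $k$ infinite. Then $T\simeq\bL_w(r)$ for a unique $r$, which can be any positive real number or infinite cardinal.
\item Let $w$ be rational or $\infty$, let $k$ be arbitrary, and fix a pair $(B,V)$. Then $T=T_0\oplus T_+$ is given by two independent choices.
\begin{enumerate}
\item The torsion part $T_0$ is given by a non-zero cardinal, its multiplicity, for each indecomposable torsion summand attached to $(B,V)$.
\item If $V=\emptyset$, then $T_+$ is given by a family of non-zero cardinals $m_S$, indexed by the simple sheaves of $\XX'$, whose sum over each tube is one and the same infinite cardinal. If $V\ne\emptyset$, then $T_+$ is given by the isomorphism class of a projective generator of $\Mod R_{B,V}$.
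\end{enumerate}
\end{enumerate}
All these data occur, and different data give non-isomorphic sheaves.
\end{theorem}
\begin{proof}
Part (1) follows from Theorems~\ref{thm:AK} and~\ref{thm:irrational}.

For (2) we work over $\XX_w$. The torsion subsheaf and the torsionfree quotient are functorial and commute with direct sums. Hence $T_0\oplus T_+$ and $T'_0\oplus T'_+$ are isomorphic, or have the same additive closure, if and only if this holds for both parts separately. The indecomposable summands of $T_0$ have local endomorphism rings. So (a) follows from the Krull--Remak--Schmidt--Azumaya theorem.

If $V=\emptyset$, then (b) is Theorem~\ref{thm:infinite} for $\XX'$. If $V\ne\emptyset$, then (b) holds because the modules with the same additive closure as a given projective generator are exactly the projective generators.
\end{proof}

\begin{remark}
For $V=\XX_w$ the ring $R_{B,V}$ is simple artinian. For the other non-empty $V$ it is Morita equivalent to a hereditary order over a Dedekind domain. The projective modules in (2)(b) are therefore covered by the theory of genus and Steinitz class of Levy and Robson \cite{LR}.
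\end{remark}

\begin{remark}\label{rem:finite}
The assumption that $k$ is infinite enters only through Lemma~\ref{lem:general}. Over a finite field, Lemma~\ref{lem:tilting} and Proposition~\ref{prop:exist} still give a continuum of pairwise non-isomorphic sheaves of countable rank in $\Add(\bL_w)$. We have not been able to decide whether the real rank is a complete invariant in that case.
\end{remark}

\end{document}
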